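# A SHORT PROOF OF ASYMPTOTIC NORMALITY IN COVARIATE ADJUSTED FUNCTIONAL PRINCIPAL COMPONENTS ANALYSIS

Claude

*Autonomous unpublished manuscript*

Jiang and Wang (2010) gave five limit theorems for kernel estimators of mean and covariance functions in longitudinal data with a covariate. We derive all five from one elementary argument. A subject rarely contributes twice to a smoothing window, which reduces the problem to the scalar Lindeberg theorem. Estimation of the mean inside the covariance smoother is handled by leaving out one subject. The proof needs no uniform convergence rates, Fourier inversion, delta method or smoothness of the kernel, and the number of measurements per subject may be random and may grow. It also shows that the published covariance limits require two corrections to their constants.

**1. Introduction.** Functional principal component analysis (FPCA) of longitudinal data begins with estimates of a mean and a covariance function, obtained by pooling a few noisy measurements from each of many subjects [Yao, Müller and Wang (2005)]. Jiang and Wang (2010), hereafter JW, introduced two versions with a covariate. In fFPCA both functions depend on the covariate, and in mFPCA only the mean does. The main results of JW, their Theorems 3.1–3.5, give normal limits for the corresponding Nadaraya–Watson and local linear estimators.

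Their proof uses seven lemmas. It establishes joint normality of several kernel averages, applies the delta method, and solves the local linear equations explicitly. These steps are repeated in three dimensions, uniform rates are derived by Fourier inversion, and the mFPCA case is referred to Yao (2007). The uniform rates are meant to justify centering at an estimated mean, but as used they are too weak (Remark 3 below).

Later work has enlarged the scope of the theory. Zhang and Wang (2016) treat sparse and dense designs without a covariate. Liebl (2019) treats both designs with a covariate and a common number of measurements per subject, and Yan et al. (2023) consider general weighting schemes. Shimizu (2024) proves normal limits for kernel regression on clusters of growing size, assuming at least four conditional moments of the response. For the covariance problem this would be a condition of order eight on the measurements.

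Our aim is a shorter proof of the JW theorems that includes the centering step in full. It rests on two observations. First, only subjects who contribute exactly once to the window matter, so the variance and the Lindeberg condition can be computed for a single observation. Second, the estimated mean is needed only at the observed points in the window. After one subject is removed, it is independent of that subject's points, so moment bounds at a fixed point suffice. All five theorems then follow from four lemmas, and the only central limit theorem used is Lindeberg's.

The ingredients have precedents. The rarity of repeated contributions is the usual explanation for why correlation disappears from kernel asymptotics [Lin and Carroll (2000), Shimizu (2024)]. The matrix form of the estimator follows Ruppert and Wand (1994). The insensitivity of smoothed residual products to an estimated mean is known from variance function estimation [Hall and Carroll (1989), Fan and Yao (1998)], and the requirement of roughly an $n^{-1/4}$ rate for a preliminary estimator is classical [Newey (1994)]. Our contribution is their combination into one short proof.

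Section 2 writes the estimators in a common form, Section 3 states the results and Section 4 concludes. Appendices A and B give the conditions, and Appendices C and D give the proofs.

**2. Methodology.**

2.1. *Model.* For i.i.d. subjects $i=1,\dots,n$ we observe
$$Y_{ij}=X_i(T_{ij},Z_i)+\epsilon_{ij},\qquad j=1,\dots,N_i .$$
Times and covariates take values in compact intervals $\mathcal T$ and $\mathcal Z$. Given $Z=z$, the process has mean $\mu(t,z)$ and covariance $\Gamma(t,s,z)$ and is independent of the times. The times are exchangeable given $Z$; i.i.d. times are the leading case. The errors are i.i.d. with mean zero and variance $\sigma^2$, and are independent of the other variables. The count $N\ge1$ is independent of everything else, and only its law may depend on $n$. We drop the index $i$ for a generic subject.

Put $e_{ij}=Y_{ij}-\mu(T_{ij},Z_i)$, and let $\mathcal D_i$ be the $\sigma$-field generated by $N_i$, $Z_i$ and the times of subject $i$. Then
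$$E(e_{ij}\mid\mathcal D_i)=0,\qquad E(e_{ij}^2\mid\mathcal D_i)=\Gamma(T_{ij},T_{ij},Z_i)+\sigma^2. \tag{2.1}$$
The target of mFPCA is $\Gamma^*(t,s)=E(e_1e_2\mid T_1=t,T_2=s)$. This is the pooled covariance of JW when the times are independent of $Z$, or when $\Gamma$ does not depend on $z$.

2.2. *Estimation.* Each of the three problems is a regression of a response $W_\alpha$ on a design point $V_\alpha$. The index $\alpha$ runs over ordered $r$-tuples of distinct elements of $\{1,\dots,N\}$. Write $g$ for the density of $V_\alpha$, and $\theta$ and $v$ for the conditional mean and variance of $W_\alpha$ given $V_\alpha$. The target point $x$ is fixed and interior.

| Problem | $r$ | $x$ | $V_\alpha$ | $W_\alpha$ | $\theta,\ g,\ v$ | Bandwidths |
|---|---|---|---|---|---|---|
| (I) mean | 1 | $(t,z)$ | $(T_j,Z)$ | $Y_j$ | $\mu,\ f_2,\ \mathrm{Var}(Y\mid t,z)$ | $h_{\mu,t},h_{\mu,z}$ |
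| (II) fFPCA | 2 | $(t,s,z)$ | $(T_j,T_k,Z)$ | $e_je_k$ | $\Gamma,\ g_3,\ v_3$ | $h_{G,t},h_{G,t},h_{G,z}$ |
| (III) mFPCA | 2 | $(t,s)$ | $(T_j,T_k)$ | $e_je_k$ | $\Gamma^*,\ g_2,\ v_2$ | $h_{G^*},h_{G^*}$ |

Let $D=\mathrm{diag}(h_k)$ contain the bandwidths, and set
$$H=\det D,\qquad U_\alpha=D^{-1}(V_\alpha-x),\qquad m=M_1=EN,\qquad M_2=E\{N(N-1)\},\qquad a=nM_rH .$$
Take $P(u)=1$ for the Nadaraya–Watson estimator ($p=0$) and $P(u)=(1,u^T)^T$ for the local linear estimator ($p=1$). With a kernel $K$ and $\iota=(1,0,\dots,0)^T$, define
$$\tilde\theta_p=\iota^TS^{-1}\,\frac1a\sum_{i,\alpha}(KP)(U_{i\alpha})W_{i\alpha},\qquad S=\frac1a\sum_{i,\alpha}(KPP^T)(U_{i\alpha}). \tag{2.2}$$
The value assigned when $S$ is singular is immaterial.

In problem (I), (2.2) is the estimator $\hat\mu_p$. In (II) and (III), the estimators $\hat\Gamma_p$ and $\hat\Gamma_p^*$ are obtained from (2.2) by replacing $e_{ij}e_{ik}$ with
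$$C_{ijk}=\{Y_{ij}-\hat\mu(T_{ij},Z_i)\}\{Y_{ik}-\hat\mu(T_{ik},Z_i)\}.$$
The *pilot* $\hat\mu$ is either mean estimator, computed from the same data with bandwidths $b_t,b_z$.

**3. Asymptotic results.** The kernel conditions of Appendix A are in force throughout. Assumptions S.1–S.6 are listed and compared with those of JW in Appendix B. Let $\nu_{kl}=\int u_ku_lK(u)\,du$. For constants $c_{kl}$ specified in each theorem, put
$$\beta_p=\sum_{k,l}c_{kl}\nu_{kl}\Big\{\frac12\partial_k\partial_l\theta(x)+(1-p)\frac{\partial_k\theta(x)\,\partial_lg(x)}{g(x)}\Big\}. \tag{3.1}$$
Let $u'$ denote $u$ with its first two coordinates exchanged, and put
$$\kappa=\int K^2+1_{\{r=2,\ t=s\}}\int K(u)K(u')\,du. \tag{3.2}$$
Finally, let $\bar N=n^{-1}\sum_iN_i$ and $\hat M=n^{-1}\sum_iN_i(N_i-1)$. In all the theorems $p\in\{0,1\}$, $0<\rho<\infty$ and $0\le\tau<\infty$.

*Asymptotic results for mean functions.*

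THEOREM 3.1. *Assume S.1–S.5 for problem* (I), *and let $h_{\mu,z}/h_{\mu,t}\to\rho$ and $nmh_{\mu,t}^6\to\tau^2$. Then*
$$\sqrt{n\bar Nh_{\mu,t}h_{\mu,z}}\,\{\hat\mu_p(t,z)-\mu(t,z)\}\xrightarrow{\mathcal D}N\Big(\beta_p,\ \frac{\kappa\,\mathrm{Var}(Y\mid t,z)}{f_2(t,z)}\Big),$$
*where $c_{kl}=\tau\rho^{1/2}\rho_k\rho_l$ and $(\rho_1,\rho_2)=(1,\rho)$.*

*Asymptotic results for covariance functions.*

THEOREM 3.2. *Assume S.1–S.6 for problem* (II), *and let $h_{G,z}/h_{G,t}\to\rho$ and $nM_2h_{G,t}^7\to\tau^2$. Then*
$$\sqrt{n\hat Mh_{G,t}^2h_{G,z}}\,\{\hat\Gamma_p(t,s,z)-\Gamma(t,s,z)\}\xrightarrow{\mathcal D}N\Big(\beta_p,\ \frac{\kappa\,v_3(t,s,z)}{g_3(t,s,z)}\Big),$$
*where $c_{kl}=\tau\rho^{1/2}\rho_k\rho_l$ and $(\rho_1,\rho_2,\rho_3)=(1,1,\rho)$.*

THEOREM 3.3. *Assume S.1–S.6 for problem* (III), *and let $nM_2h_{G^*}^6\to\tau^2$. Then*
$$\sqrt{n\hat Mh_{G^*}^2}\,\{\hat\Gamma^*_p(t,s)-\Gamma^*(t,s)\}\xrightarrow{\mathcal D}N\Big(\beta_p,\ \frac{\kappa\,v_2(t,s)}{g_2(t,s)}\Big),$$
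*where $c_{kl}=\tau$.*

*Remarks.* 1. Theorem 3.1 gives JW's Theorems 3.1 and 3.2. Their Nadaraya–Watson bias becomes (3.1) by the product rule. Theorem 3.2 gives their Theorems 3.3 and 3.4, where mixed kernel moments vanish, $\tau_1=\tau\rho^{1/2}$ and $\tau_2=\tau\rho^{5/2}$. Theorem 3.3 with $p=1$ and $K=K_1\otimes K_1$ gives their Theorem 3.5.

2. The covariance statements differ from the printed ones in two constants, and both changes are necessary.

First, JW normalize by $\bar N(\bar N-1)$ instead of $\hat M$. Suppose that
$$m(m-1)/M_2=1-\mathrm{Var}(N)/M_2\to\omega .$$
With their normalization, our limiting mean is multiplied by $\sqrt\omega$ and our limiting variance by $\omega$. The two normalizations agree when $\omega=1$, for example when $N$ is nonrandom. For $N$ uniform on $\{2,\dots,10\}$, as in their simulation, $\omega=9/11$.

Second, when $t=s$ each pair enters the window in both orders. This produces the second term of (3.2), which doubles the variance if $K(u')=K(u)$. The pair count and the diagonal factor both appear in Zhang and Wang (2016) for the model without a covariate.

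3. JW bound the terms linear in $\hat\mu-\mu$ by $O_p(n^{-1/2}b^{-2})$, where $b$ is the order of the pilot bandwidths. For bounded $N$ and $b\asymp n^{-1/6}$ this is $O_p(n^{-1/6})$, whereas Theorem 3.2 requires $o_p(n^{-2/7})$. Lemma D.2 supplies the required estimate.

**4. Conclusions.** The mean, fFPCA and mFPCA limits are instances of one regression result. The condition $mh\to0$, where $h$ is the order of the bandwidths, does two jobs. It makes repeated contributions to a window negligible. It also keeps the effective sample size $a$ of the covariance smoother below $n$ in order, so that pilot errors of second order can be ignored. As in JW, the results concern fixed interior points and deterministic bandwidths. They do not address the dense regime, where a further variance term appears [Liebl (2019)].

## APPENDIX A: KERNEL FUNCTIONS

Every kernel is bounded, measurable and compactly supported, with $K(-u)=K(u)$ and $\int K=1$. For a local linear fit, the matrix $(\nu_{kl})$ is nonsingular, as is automatic when $K\ge0$. Thus $\int KPP^T$ is invertible and block diagonal, with first block equal to 1.

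Kernels may change sign, with one exception. In problem (III) the pilot is evaluated up to the endpoints of $\mathcal Z$, and we take its kernel to be nonnegative, as in weighted least squares. JW's conditions D.1 and D.2 on Fourier transforms, which force the kernels to be bounded and continuous, are not needed.

## APPENDIX B: ASSUMPTIONS

Let $\mathcal T_0$ be a small closed neighborhood of $t$, or of $\{t,s\}$ when $r=2$. Let $\mathcal Z_0$ be a small closed neighborhood of $z$ in (I) and (II), and let $\mathcal Z_0=\mathcal Z$ in (III). Let $\mathcal V$ be the $\sigma$-field generated by $N$ and all the $V_\alpha$ of one subject. The letter $C$ denotes constants independent of $n$.

S.1 $EN^4\le Cm^4$. If $r=2$, then also $\liminf m>1$.

S.2 Every $h_k\asymp h$, where $mh\to0$, and $a\to\infty$.

S.3 The density $g$ is continuously differentiable near $x$, and $g(x)>0$. For $k\le2r$, the vector $(T_1,\dots,T_k,Z)$ has a density that is bounded on $\mathcal T_0^k\times\mathcal Z_0$.

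S.4 The function $\theta$ is twice continuously differentiable near $x$.

S.5 The conditional law of $W_\alpha$ given $V_\alpha=y$ is weakly continuous at $y=x$, and $v$ is continuous at $x$. Moreover, $E(W_\alpha^2\mid\mathcal V)\le C$ when $V_\alpha$ is near $x$.

S.6 On $\mathcal T_0\times\mathcal Z_0$, $\mu$ is twice continuously differentiable, $f_2$ is positive and continuously differentiable, and $\Gamma(t,t,z)$ is bounded. The pilot bandwidths satisfy $b_t\asymp b_z\asymp b$, $nb^4\to\infty$ and $nb^6=O(1)$.

The moment bound in S.1 follows from JW's A.5, and S.2 follows from their bandwidth conditions. The smoothness requirements are contained in their B.1, B.4, B.5, B.8, E.1 and their standing assumption of smooth covariances. Weak continuity follows from their B.2 and B.6 by Scheffé's lemma. The last bound in S.5 is automatic in (I) and (II), and also in (III) when the times are independent of $Z$, because the conditional moment is then $(\theta^2+v)(V_\alpha)$.

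Three points left implicit in JW are explicit here.

(a) JW use continuity of $v$ and local bounds on joint densities when they pass to the limit in the variance integrals of their Lemmas C.1 and D.1. For the mean, continuity of $v$ follows from that of $\Gamma$. The density bounds follow from continuity and positivity of $f_2$ whenever the times are i.i.d. given $Z$.

(b) Their covariance theorems do not specify the pilot. Their proof invokes their Lemma D.4, which assumes $nb^6=O(1)$ and gives consistency only if $nb^4\to\infty$. These are the bandwidth conditions in S.6. They hold for the bandwidths of Theorem 3.1 with $\tau>0$, since $nb^4=nmb^6/(mb^2)$.

(c) The condition $\liminf m>1$ keeps repeated measurements from becoming rare. It excludes no case in which the printed normalization is equivalent to $M_2$. Indeed $M_2\ge2(m-1)$, so $\omega=1$ forces $\liminf m\ge2$.

## APPENDIX C: PROOF OF THEOREM 3.1

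We treat (I), (II) and (III) together, using the responses $W_\alpha$. All bounds are for large $n$.

Fix a cube $Q$ containing the support of $K$. Call an $r$-element set $A\subset\{1,\dots,N\}$ a *hit* if $U_\alpha\in Q$ for some ordering $\alpha$ of $A$. Let $J$ be the number of hits of a subject.

LEMMA C.1. *Under S.1–S.3, $M_r\asymp m^r$ and*
$$nE(JN^k)\le Cam^k\quad(k=0,1,2),\qquad nE\{J(J-1)\}=o(a).$$
*Consequently $nEJ^2\le Ca$ and $nE(J^21_{\{J\ge2\}})=o(a)$.*

PROOF. By S.1, $EN^k\le Cm^k$ for $k\le4$. When $r=2$ we also have $M_2\ge m(m-1)\ge m^2/C$. Thus $M_r\asymp m^r$.

A given set is a hit with probability at most $CH$, independently of $N$. Hence $E(JN^k)\le CH\,EN^{r+k}$, which is the first bound.

Two distinct sets have a union of size $r+k$ with $1\le k\le r$. If both are hits, then the first is a hit and the $k$ remaining times lie within $Ch$ of a target time. By S.3 this has probability at most $CHh^k$. There are at most $CN^{r+k}$ such pairs of sets, so
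$$nE\{J(J-1)\}\le CnHm^r\sum_{k=1}^r(mh)^k=o(a).$$
The last two claims follow from $J^2=J+J(J-1)$ and $J^21_{\{J\ge2\}}\le2J(J-1)$. □

For a bounded function $\psi$ vanishing outside $Q$, a change of variables and Lemma C.1 give
$$E\Big\{\frac1a\sum_{i,\alpha}\psi(U_{i\alpha})\Big\}=\int\psi(u)g(x+Du)\,du,\qquad \mathrm{Var}\Big\{\frac1a\sum_{i,\alpha}\psi(U_{i\alpha})\Big\}\le\frac{C\|\psi\|_\infty^2}{a}. \tag{C.1}$$

We use Lindeberg's theorem in the following form. Suppose that for each $n$ the variables $\xi_1,\dots,\xi_n$ are i.i.d. and centered, that $nE\xi_1^2\to\Omega<\infty$, and that $nE(\xi_1^21_{\{|\xi_1|>\varepsilon\}})\to0$ for every $\varepsilon>0$. Then $\sum_i\xi_i\xrightarrow{\mathcal D}N(0,\Omega)$.

LEMMA C.2. *Assume S.1–S.5, and let $\sqrt a\,h_kh_l\to c_{kl}<\infty$ for all $k,l$. Then $\iota^TS^{-1}\to\iota^T/g(x)$ in probability, and*
$$\sqrt a\,\{\tilde\theta_p-\theta(x)\}\xrightarrow{\mathcal D}N\big(\beta_p,\ \kappa v(x)/g(x)\big).$$

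PROOF. By (C.1), $S\to g(x)\int KPP^T$ in probability, which proves the first claim.

Let $q$ be the Taylor polynomial of $\theta$ at $x$ of degree $p$, and put $\eta_\alpha=W_\alpha-\theta(V_\alpha)$. The smoother (2.2) reproduces $q$. So whenever $S$ is invertible,
$$\sqrt a\,\{\tilde\theta_p-\theta(x)\}=\iota^TS^{-1}(\Lambda+\Xi), \tag{C.2}$$
where
$$\Lambda=a^{-1/2}\sum_{i,\alpha}(KP)(U_{i\alpha})\,(\theta-q)(V_{i\alpha}),\qquad \Xi=a^{-1/2}\sum_{i,\alpha}(KP)(U_{i\alpha})\,\eta_{i\alpha}.$$
It suffices to show that both vectors are $O_p(1)$ and to find the limits of their first coordinates.

*The bias.* On the window, $\theta-q=O(h)$. So by (C.1) the coordinates of $\Lambda$ have variance $O(h^2)$, and
$$E\Lambda=\sqrt a\int(KP)(u)\,\{(\theta-q)g\}(x+Du)\,du .$$
Uniformly on $Q$, with $g$ and all derivatives on the right evaluated at $x$,
$$\{(\theta-q)g\}(x+Du)=\tfrac12g\,(Du)^T\nabla^2\theta\,Du+(1-p)(\nabla\theta^TDu)(g+\nabla g^TDu)+o(h^2).$$
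The term linear in $u$ occurs only when $P=1$, and then it integrates to zero. Since $\sqrt a\,h^2=O(1)$, we obtain $\Lambda=O_p(1)$ and $\iota^T\Lambda\to g(x)\beta_p$ in probability.

*The noise.* The vector $\Xi$ is a sum of $n$ i.i.d. centered vectors. The error $\eta_\alpha$ depends only on the set $A$ underlying $\alpha$, so we may write it as $\eta_A$. For a hit, $E(\eta_A^2\mid\mathcal V)\le C$. The Cauchy–Schwarz inequality therefore gives $E|\Xi|^2\le CnEJ^2/a\le C$.

One subject contributes to $\iota^T\Xi$ the amount
$$\xi=\sum_A\xi_A,\qquad \xi_A=a^{-1/2}\eta_A\sum_{\alpha\text{ ordering }A}K(U_\alpha),$$
and $\xi_A=0$ unless $A$ is a hit. Let $\phi$ satisfy $0\le\phi(w)\le w^2$. The quantities $\phi(\xi)$ and $\sum_A\phi(\xi_A)$ are equal when $J\le1$, and both always lie between 0 and $J\sum_A\xi_A^2$. Conditioning on $\mathcal V$ yields
$$n\Big|E\phi(\xi)-E\sum_A\phi(\xi_A)\Big|\le\frac{Cn}{a}E(J^21_{\{J\ge2\}})\to0. \tag{C.3}$$
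Both hypotheses of Lindeberg's theorem can thus be checked on single hits.

Take first $\phi(w)=w^2$. If $t\ne s$, the two orderings of a pair cannot both fall in the window. If $t=s$, then $U_{(k,j)}=U_{(j,k)}'$. Hence
$$nE\sum_A\xi_A^2=\int K(u)\{K(u)+1_{\{r=2,\ t=s\}}K(u')\}\,(vg)(x+Du)\,du\to\kappa v(x)g(x).$$

Next take $\phi(w)=w^21_{\{|w|>\varepsilon\}}$, and fix $c>0$. Since $|\xi_A|\le Ca^{-1/2}|\eta_A|$ and $a\to\infty$, for large $n$ the event $|\xi_A|>\varepsilon$ implies $\eta_A^2\le2(\eta_A^2-c)_+$. Therefore
$$nE\sum_A\phi(\xi_A)\le C\sup_{y\in x+DQ}E\{(\eta_\alpha^2-c)_+\mid V_\alpha=y\},$$
with $C$ independent of $c$. The conditional expectation equals $v(y)-E\{\min(\eta_\alpha^2,c)\mid V_\alpha=y\}$, which is continuous at $x$ by S.5. Letting $n\to\infty$ and then $c\to\infty$ shows that the left side tends to zero.

By (C.3) and Lindeberg's theorem, $\iota^T\Xi\xrightarrow{\mathcal D}N(0,\kappa v(x)g(x))$. Substitution in (C.2) completes the proof. □

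PROOF OF THEOREM 3.1. The bandwidth conditions give $\sqrt a\,h_kh_l\to\tau\rho^{1/2}\rho_k\rho_l$, so Lemma C.2 applies. Since $\mathrm{Var}(\bar N/m)\le C/n$, we may replace $m$ by $\bar N$. □

## APPENDIX D: PROOFS OF THEOREMS 3.2 AND 3.3

Here $r=2$ and S.1–S.6 hold. Hits and the quantities $a$, $U$, $Q$ still refer to the covariance smoother. By S.2,
$$a\le Cnm^2h^2=o(n). \tag{D.1}$$

The pilot is needed only at the points $y_{ij}=(T_{ij},Z_i)$ for which $j$ belongs to a hit of subject $i$. Call these points *active*. Their expected number is at most $2nEJ\le Ca$. Bounds stated for a deterministic $y$ below are uniform over all possible locations of an active point.

Let $K_\circ$, $P_\circ$ and $D_\circ=\mathrm{diag}(b_t,b_z)$ be the kernel, basis and bandwidth matrix of the pilot. Let $q_y$ be the Taylor polynomial of $\mu$ at $y$ with the degree of the pilot. With $u_{lj}=D_\circ^{-1}(y_{lj}-y)$, the contributions of subject $l$ are
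$$S_l(y)=\sum_j\frac{(K_\circ P_\circ P_\circ^T)(u_{lj})}{nmb_tb_z},\qquad R_l(y)=\sum_j\frac{(K_\circ P_\circ)(u_{lj})\{Y_{lj}-q_y(y_{lj})\}}{nmb_tb_z}.$$
As in (C.2),
$$\hat\mu(y)-\mu(y)=\iota^T\Big\{\sum_lS_l(y)\Big\}^{-1}\sum_lR_l(y). \tag{D.2}$$
Let $L_l\le N_l$ count the observations of subject $l$ in the pilot window at $y$. By (2.1), S.1 and S.6, for $1\le k\le4$,
$$|S_l(y)|\le\frac{CL_l}{nmb^2},\qquad E\{|R_l(y)|^2\mid\mathcal D_l\}\le\frac{CL_l^2}{(nmb^2)^2},\qquad EL_l^k\le E(N_l^{k-1}L_l)\le Cm^kb^2. \tag{D.3}$$
With $N_l$ in place of $L_l$, the first two bounds also hold at $\mathcal D_l$-measurable points $y$.

LEMMA D.1. *There is a constant $C_0$ such that, with probability tending to one, $\sum_lS_l(y)$ has an inverse of norm at most $C_0$ at every active point $y$.*

PROOF. Extending $f_2$ by zero outside $\mathcal T\times\mathcal Z$, we have
$$nES_1(y)=\int(K_\circ P_\circ P_\circ^T)(u)f_2(y+D_\circ u)\,du .$$
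This matrix has a uniformly bounded inverse. In (II) it equals $f_2(y)\int K_\circ P_\circ P_\circ^T+O(b)$. In (III), $K_\circ\ge0$, and $f_2(y+D_\circ u)$ is bounded below on at least one of the halves $\{u_2\ge0\}$, $\{u_2\le0\}$ of the support of $K_\circ$. Each half carries mass $1/2$, so the integral of $K_\circ P_\circ P_\circ^T$ over it is positive definite.

We can therefore choose $\varepsilon$ and $C_0$ so that every matrix within $2\varepsilon$ of $(n-1)ES_1(y)$ has an inverse of norm at most $C_0$.

Expanding the fourth power of a sum of independent centered variables and using (D.3), we get
$$E\Big|\sum_{l\ne i}\{S_l(y)-ES_l(y)\}\Big|^4\le C\{(nE|S_1|^2)^2+nE|S_1|^4\}\le\frac{C}{(nb^2)^2}.$$
This sum is independent of subject $i$, so the bound applies conditionally at each of that subject's active points. By Markov's inequality, the expected number of active points at which the corresponding sum has norm above $\varepsilon$ is at most $Ca/(n^2b^4)$.

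The omitted term satisfies $|S_i|\le CN_i/(nmb^2)$. By S.1, this exceeds $\varepsilon$ for some $i$ with probability at most $Cn/(nb^2)^4$. Both bounds tend to zero, by (D.1) and $nb^4\to\infty$. □

LEMMA D.2. *For every fixed bounded function $\psi$ vanishing outside $Q$,*
$$a^{-1/2}\sum_i\sum_{j\ne k}\psi(U_{ijk})(C_{ijk}-e_{ij}e_{ik})\to0\quad\text{in probability.}$$

PROOF. Write $R_{-i}=\sum_{l\ne i}R_l$. Let $\chi(y)$ be the indicator that the pilot window at $y$ is not contained in $\mathcal T\times\mathcal Z$. By Taylor's theorem,
$$nER_1(y)=\int(K_\circ P_\circ)(u)\{(\mu-q_y)f_2\}(y+D_\circ u)\,du$$
is $O(b^2)$ for the local linear pilot. For the Nadaraya–Watson pilot it is always $O(b)$, and it is $O(b^2)$ when $\chi(y)=0$ because the linear term integrates to zero. Also $nE|R_1(y)|^2\le C/(nb^2)$ by (D.3). Hence
$$E|R_{-i}(y)|^2+\sum_{l\ne i}E|R_l(y)|^2\le C\zeta(y),\qquad \zeta(y)=\frac1{nb^2}+b^4+b^2\chi(y). \tag{D.4}$$
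The left side involves only subjects other than $i$, so (D.4) holds conditionally on subject $i$ at its active points.

Let $\mathcal D$ be generated by all the $\mathcal D_i$, and let $\mathcal E\in\mathcal D$ be the event of Lemma D.1. At an active point $y_{ik}$, define
$$\gamma_{ik}=\Big\{\sum_lS_l(y_{ik})\Big\}^{-1}\iota\ \text{ on }\mathcal E,\qquad \gamma_{ik}=0\ \text{ off }\mathcal E,\qquad \delta_{ik}=\gamma_{ik}^T(R_i+R_{-i})(y_{ik}).$$
The vectors $\gamma_{ik}$ are bounded and $\mathcal D$-measurable. On $\mathcal E$, (D.2) gives $C_{ijk}=(e_{ij}-\delta_{ij})(e_{ik}-\delta_{ik})$.

Let $\sum^{(i)}$ denote summation over the $2J_i$ ordered pairs $(j,k)$ for which $\{j,k\}$ is a hit of subject $i$. Put $w_{ijk}=a^{-1/2}\{\psi(U_{ijk})+\psi(U_{ikj})\}$, so that $|w_{ijk}|\le Ca^{-1/2}$. On $\mathcal E$ the sum in the lemma equals $\frac12\Delta_1-\Delta_2-\Delta_3$, where
$$\Delta_1=\sum_i\sum\nolimits^{(i)}w_{ijk}\delta_{ij}\delta_{ik},\qquad \Delta_2=\sum_i\sum\nolimits^{(i)}w_{ijk}e_{ij}\gamma_{ik}^TR_i(y_{ik}),$$
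$$\Delta_3=\sum_i\sum\nolimits^{(i)}w_{ijk}e_{ij}\gamma_{ik}^TR_{-i}(y_{ik}).$$

*The terms $\Delta_1$ and $\Delta_2$.* By (D.3) and (D.4),
$$E(\delta_{ik}^2\mid\mathcal D_i)\le C\{N_i^2/(nmb^2)^2+\zeta(y_{ik})\}.$$
In (II), $\chi$ vanishes at all active points. In (III), $\chi=1$ confines $Z_i$ to a set of length $O(b)$, so by S.3 a given pair is a hit with $\chi=1$ with probability at most $CHb$. The Cauchy–Schwarz inequality and Lemma C.1 now give
$$E|\Delta_1|\le C\sqrt a\,\Big\{\frac1{(nb^2)^2}+\frac1{nb^2}+b^4+b^3\Big\},\qquad E|\Delta_2|\le\frac{CnE(JN)}{\sqrt a\,nmb^2}\le\frac{C\sqrt a}{nb^2}.$$
By S.6 both bounds are $O(\sqrt{a/n})$, which tends to zero by (D.1).

*The term $\Delta_3$.* Write $\Delta_3=\sum_iG_i$, where $G_i=\sum_{l\ne i}G_{il}$ and
$$G_{il}=\sum\nolimits^{(i)}w_{ijk}e_{ij}\gamma_{ik}^TR_l(y_{ik}).$$
Given $\mathcal D$, the subjects are independent and $G_{il}$ depends only on the residuals of subjects $i$ and $l$. By (2.1), it has mean zero when the residuals of subject $i$ are integrated out. So for $i\ne i'$ we have $E(G_{il}G_{i'l'})=0$ unless $l=i'$ and $l'=i$. It follows that
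$$E\Delta_3^2=\sum_iEG_i^2+\sum_{i\ne l}E(G_{il}G_{li})\le\sum_iE\Big(G_i^2+\sum_{l\ne i}G_{il}^2\Big).$$
By the Cauchy–Schwarz inequality, the expression in parentheses is at most
$$\frac{CJ_i}{a}\sum\nolimits^{(i)}e_{ij}^2\Big\{|R_{-i}(y_{ik})|^2+\sum_{l\ne i}|R_l(y_{ik})|^2\Big\}.$$
Integrate first over the other subjects using (D.4), and then over $e_{ij}$ using (2.1). This gives
$$E\Delta_3^2\le\frac{CnEJ^2}{a}\,\sup_y\zeta(y)\le C\Big(\frac1{nb^2}+b^2\Big)\to0 .$$
Since $\mathcal E$ has probability tending to one, the lemma follows. □

PROOFS OF THEOREMS 3.2 AND 3.3. In each case the bandwidth conditions give $\sqrt a\,h_kh_l\to c_{kl}$ with the stated constants, so Lemma C.2 applies to $\tilde\theta_p$. Replacing $e_{ij}e_{ik}$ by $C_{ijk}$ leaves $S$ unchanged. It adds to $\Xi$ in (C.2) a vector that is $o_p(1)$, by Lemma D.2 applied to each coordinate of $KP$. Thus $\hat\Gamma_p$ and $\hat\Gamma_p^*$ have the limits given by Lemma C.2.

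Finally, $\mathrm{Var}(\hat M/M_2)\le EN^4/(nM_2^2)\le C/n$, so $M_2$ may be replaced by $\hat M$. Since $m/(m-1)$ is bounded, we also have $\bar N(\bar N-1)/\{m(m-1)\}\to1$ in probability, which gives the conversion in Remark 2. □
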